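\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Lat}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{Semiconvex entire solutions of the quadratic\\ Hessian equation with periodic data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{\textit{Keywords.} Quadratic Hessian equation; Liouville theorem; periodic Hessian measure; semiconvex function.
\textit{2020 Mathematics Subject Classification.} Primary 35B53; Secondary 35J60, 35B27.}}

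\begin{abstract}
We show that a semiconvex $2$-convex function on $\R^n$ whose $2$-Hessian measure is periodic and nonzero is the sum of a quadratic polynomial and a periodic function. No growth condition is imposed, and the measure may be singular or vanish on open sets. This gives the Caffarelli--Li theorem for the $\sigma_2$ equation in all dimensions. The proof rests on a sharp large-scale estimate for a Legendre transform, obtained from the divergence structure of the equation, and on an energy argument for differences of solutions.
\end{abstract}

\section{Introduction}

For a symmetric $n\times n$ matrix $M$, $n\ge2$, write $\sigma_j(M)$ for the $j$th elementary symmetric function of its eigenvalues, and set
\[
 \Gamma_2=\{M:\sigma_1(M)>0,\ \sigma_2(M)>0\}.
\]
A continuous function $u$ on $\R^n$ is \emph{$2$-convex} if the Hessians of its mollifications $u_\eps$ lie in $\overline\Gamma_2$. The measures $\sigma_2(D^2u_\eps)\,dx$ then converge weakly to a nonnegative Radon measure $\mu_2[u]$, the Hessian measure of Trudinger and Wang \cite{TW1,TW2}. We call $u$ \emph{semiconvex}, and write $D^2u\ge-KI$, if $u+K|x|^2/2$ is convex for some $K\ge0$. This paper concerns entire solutions of
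\[
 \mu_2[u]=\mu\qquad\text{in }\R^n
\]
with $\mu$ periodic. For $u\in C^2$ and $\mu=f\,dx$, this is the equation $\sigma_2(D^2u)=f$ on its elliptic branch.

The model result is for the Monge--Amp\`ere equation. Convex entire solutions of $\det D^2u=1$ are quadratic, by the work of J\"orgens \cite{Jorgens}, Calabi \cite{Calabi} and Pogorelov \cite{Pogorelov}. Caffarelli and Li \cite{CL} replaced the constant by a positive periodic H\"older function and showed that every convex entire solution is a quadratic polynomial plus a periodic function. Li and Lu \cite{LiLu} allowed measurable densities between two positive constants, and Jin, Li, Tran and Tu \cite{JLTT} reached arbitrary nonzero periodic measures. These proofs use convexity, affine invariance, and Harnack inequalities for the linearized equation in the tradition of \cite{CG}. For uniformly elliptic periodic equations, Liouville theorems under polynomial growth go back to Avellaneda--Lin \cite{AL} and Moser--Struwe \cite{MS}.

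For the $\sigma_2$ equation with constant right-hand side, Chang and Yuan \cite{CY} proved that almost convex entire solutions are quadratic, and Shankar and Yuan \cite{SY} proved this for all semiconvex solutions. Qiu, Yan, Zhou and Zhu \cite{QYZZ} extended the latter theorem to the quotients $\sigma_k/\sigma_l$ with $k-l\le2$. For $\sigma_k=1$, rigidity is known for convex solutions \cite{ZZ} and for solutions with a positive quadratic lower bound \cite{HJ}. Some hypothesis is needed, since Warren \cite{Warren} found nonpolynomial entire solutions of $\sigma_2=1$ for $n\ge3$.

It is natural to ask whether the Caffarelli--Li theorem holds for $\sigma_2$ in the semiconvex class. To our knowledge this has been open for $n\ge3$, even for smooth positive densities. The equation is neither affine invariant nor uniformly elliptic. Moreover, the arguments of \cite{SY,QYZZ} depend on a Jacobi inequality, obtained by differentiating the equation twice, and on pointwise perturbation theory. Neither survives the rescaling of an oscillating right-hand side. We answer the question for all periodic measures.

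Fix a lattice $\Lat\subset\R^n$ of rank $n$. By a \emph{cell} we mean a $\Lat$-translate $Q$ of a fixed half-open fundamental parallelepiped.

\begin{theorem}\label{thm:main}
Let $\mu\ne0$ be a $\Lat$-periodic Radon measure, with mean $\bar\mu=\mu(Q)/|Q|$. Let $u$ be a $2$-convex function on $\R^n$ satisfying
\begin{equation}\label{eq:main}
 \mu_2[u]=\mu,\qquad D^2u\ge-KI
\end{equation}
for some $K\ge0$. Then
\[
 u(x)=\tfrac12x^TAx+b\cdot x+\phi(x),
\]
where $A\in\Gamma_2$, $\sigma_2(A)=\bar\mu$, $b\in\R^n$, and $\phi$ is $\Lat$-periodic. Given $\mu$ and $A$, the function $\phi$ is unique up to an additive constant.
\end{theorem}

The matrix $A$ may be indefinite, and $\mu$ may be singular. For instance, if $\psi$ is the piecewise linear function equal to $s^2/2$ at the integers, then $\psi(x_1)+\psi(x_2)$ has Hessian measure $\mathcal H^{n-2}$ restricted to $\mathbb Z^2\times\R^{n-2}$. The assumption $\mu\ne0$ is necessary, because every convex function of one variable has zero Hessian measure. For $n=2$, Theorem~\ref{thm:main} is the planar case of \cite{JLTT}, with a different proof. We do not treat $\sigma_k$ for $3\le k<n$, where the semiconvex problem is open even for constant data.

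Most of the work goes into the following estimate, which does not require periodicity.

\begin{theorem}\label{thm:large}
Let $u$ be $2$-convex and satisfy \eqref{eq:main}. Suppose that there are constants $\bar\mu>0$ and $\Lambda\ge0$ such that
\begin{equation}\label{eq:equi}
 \sum_{Q\cap B_R(x_0)\ne\emptyset}\bigl|\mu(Q)-\bar\mu|Q|\bigr|\le\Lambda R^{n-1}
 \qquad(x_0\in\R^n,\ R\ge1).
\end{equation}
Then there are $A\in\Gamma_2$ with $\sigma_2(A)=\bar\mu$ and a constant $C$ such that
\begin{equation}\label{eq:large}
 \inf_{\ell\text{ affine}}\ \sup_{B_R(x_0)}\bigl|u-\tfrac12x^TAx-\ell\bigr|\le CR
 \qquad(x_0\in\R^n,\ R\ge1).
\end{equation}
\end{theorem}

The rate is optimal, as $u=|x|^2+|x_1|$ shows.

Following \cite{CY,SY}, we work with the Legendre transform $w$ of $u+(K+1)|x|^2/2$, which satisfies $0\le D^2w\le I$. In these variables we use the equation only in integrated form. There are three steps.

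\medskip
\noindent\textit{1. Rescaled limits are quadratic.}
The transformed operator is a null Lagrangian. Comparing masses cell by cell, we find that $w$ solves the equation with constant data, up to a weak error of order $1/R$ on balls of radius $R$. An estimate for the shape of sections shows that the Hessian of a rescaled limit has rank at least $n-1$. The splitting argument of \cite{QYZZ} and the theorem of \cite{SY} then make every such limit a quadratic polynomial, whose Hessian may still be singular.

\medskip
\noindent\textit{2. A sharp rate excludes singular limits.}
A blow-up argument in the manner of Simon \cite{Simon}, carried out over all centers and radii at once, shows that $w$ is within $CR$ of a quadratic polynomial on every ball of radius $R$. The exponent matters. A singular limiting Hessian would now force $w$ to grow linearly along a line, which is impossible for the conjugate of a finite function. Theorem~\ref{thm:large} follows.

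\medskip
\noindent\textit{3. Exact periodicity.}
For periodic $\mu$, we show that the difference $h$ between $u$ and a lattice translate of $u$ is bounded, after an affine correction. The equation for $h$ may degenerate, so no Harnack inequality is at hand. Instead, a local version of an integration by parts of B\l ocki \cite{Blocki} shows that each unit cube on which $h$ is not small costs a definite amount of energy. Finitely many steps of De Giorgi's iteration \cite{DG} show that there is no such cube.

\medskip
Section~\ref{sec:prelim} recalls the facts we use, and Section~\ref{sec:transform} derives the transformed equation. The three steps occupy Sections~\ref{sec:limits}, \ref{sec:rate} and~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Multiplying $u$ by a constant, we assume that $\bar\mu=1$, and we put $\kappa=K+1$. A periodic measure satisfies \eqref{eq:equi} with $\Lambda=0$. In general, \eqref{eq:equi} implies $\mu(Q)\le C$ for every cell. Constants $c,C>0$ may depend on $n$, $\Lat$, $K$, $\Lambda$ and the solution, but never on the center or radius of an arbitrary ball.

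For symmetric matrices we write $M:N=\tr(MN)$ and $M[\xi,\eta]=\xi^TM\eta$, and we set
\[
 F(M)=(\tr M)I-M.
\]
Then $F(M):N=F(N):M$, and
\begin{equation}\label{eq:bilinear}
\begin{aligned}
 \sigma_2(M+N)&=\sigma_2(M)+F(M):N+\sigma_2(N),\\
 2\bigl(\sigma_2(M)-\sigma_2(N)\bigr)&=F(M+N):(M-N).
\end{aligned}
\end{equation}
Since $\Gamma_2=\{\tr M>|M|\}$, we have $F>0$ on $\Gamma_2$. The convex cone $\overline\Gamma_2$ contains all nonnegative matrices, and $F\ge0$ on it.

The rows of $F(D^2u)$ are divergence free. Hence, for $\alpha\in C^2_c(\R^n)$ and $\beta,\gamma\in C^2(\R^n)$,
\begin{equation}\label{eq:symmetry}
 \int F(D^2\alpha)[D\beta,D\gamma]
 =-\int\gamma\,F(D^2\alpha):D^2\beta
 =\int F(D^2\beta)[D\alpha,D\gamma].
\end{equation}
In particular, for smooth $u$ and $\psi\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:weak}
 \int\psi\,\sigma_2(D^2u)=-\frac12\int F(D^2\psi)[Du,Du].
\end{equation}
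By mollification, the right side represents $\mu_2[u]$ for every locally Lipschitz $2$-convex $u$. It follows that Hessian measures converge weakly under locally uniform convergence of $2$-convex functions with $D^2u\ge-KI$.

\begin{lemma}\label{lem:mass}
Let $u$ be locally Lipschitz and $2$-convex, and let $q$ be a quadratic polynomial with $D^2q\in\Gamma_2$. Suppose that $q<u$ on the boundary of a bounded open set $\Omega$. Then $\chi=(q-u)_+$ satisfies
\[
 \sigma_2(D^2q)\int_\Omega\chi\,dx\le\int_\Omega\chi\,d\mu_2[u].
\]
\end{lemma}

\begin{proof}
For smooth $u$, \eqref{eq:bilinear} and an integration by parts give
\[
 \int_\Omega\chi\bigl(\sigma_2(D^2u)-\sigma_2(D^2q)\bigr)
 =\frac12\int_\Omega F(D^2u+D^2q)[D\chi,D\chi]\ge0.
\]
The general case follows by mollification.
\end{proof}

\begin{lemma}\label{lem:constant}
A semiconvex $2$-convex function $U$ on $\R^n$ with $\mu_2[U]=dx$ is a quadratic polynomial.
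\end{lemma}

\begin{proof}
Shankar and Yuan \cite{SY} proved that every smooth semiconvex entire solution of $\sigma_2(D^2U)=1$ is quadratic, so only smoothness is at issue. Fix a ball $B$. By \cite{CNS}, there are smooth $2$-convex solutions $U_j$ of $\sigma_2(D^2U_j)=1$ in $B$ whose boundary values converge uniformly to $U$. The comparison principle for Hessian measures \cite{TW1} gives $U_j\to U$ uniformly in $B$.

For smooth $2$-convex solutions of this equation, the gradient is bounded in the interior in terms of the oscillation \cite[Theorem~3.2]{CW}. The Hessian is bounded in the interior in terms of the $C^1$ norm, in every dimension, by the theorem of Li and Wu \cite{LW}. The Evans--Krylov and Schauder estimates now bound all derivatives of $U_j$ locally. Thus $U$ is smooth.
\end{proof}

\begin{lemma}\label{lem:KS}
Let $g\in C^{1,1}_{\mathrm{loc}}(\R^n)$ be bounded above. Suppose that, for some $\theta>0$,
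\[
 \lambda_{\max}(D^2g)\ge\theta|D^2g|,\qquad
 \lambda_{\min}(D^2g)\le-\theta|D^2g|
\]
almost everywhere. Then $g$ is constant.
\end{lemma}

\begin{proof}
The two inequalities provide measurable uniformly elliptic coefficients with $a^{ij}g_{ij}=0$ almost everywhere. Apply the Krylov--Safonov Harnack inequality \cite[Chapter~9]{GT} to $\sup g-g$ on large balls.
\end{proof}

\section{The transformed equation}\label{sec:transform}

From here through Section~\ref{sec:rate}, $u$ satisfies the hypotheses of Theorem~\ref{thm:large}. Set
\[
 v(x)=u(x)+\frac\kappa2|x|^2,\qquad
 w(y)=v^*(y)=\sup_x\{x\cdot y-v(x)\}.
\]
Since $v-|x|^2/2$ is convex, $w$ is finite and $0\le D^2w\le I$. The map $Dw$ is $1$-Lipschitz, proper and onto, and its fibers are the convex sets $\partial v(x)$.

As in \cite{QYZZ}, define polynomials $T_j$ by
\[
 \det\bigl(M+t(I-\kappa M)\bigr)=\sum_{j=0}^nT_j(M)t^j,
 \qquad\text{and put}\qquad P=T_0-T_2.
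\]
If $M>0$, then $T_j(M)=\det M\,\sigma_j(M^{-1}-\kappa I)$. Each $T_j$ is a linear combination of $\sigma_0,\dots,\sigma_n$. By the weak continuity of minors, $T_j(D^2w)$ is therefore weakly-$*$ continuous under locally uniform convergence of functions with bounded Hessians.

For smooth $u$, the substitution $x=Dw(y)$ turns $\sigma_j(D^2u)\,dx$ into $T_j(D^2w)\,dy$. The transforms of the mollifications of $u$ converge to $w$ locally in $C^1$. Passing to the limit, we obtain $T_0,T_1,T_2\ge0$ at $D^2w$ almost everywhere, and
\begin{equation}\label{eq:push}
 \int_{(Dw)^{-1}(E)}T_0(D^2w)\,dy=|E|,\qquad
 \int_{(Dw)^{-1}(E)}T_2(D^2w)\,dy=\mu(E)
\end{equation}
for every Borel set $E$.

The equation with constant data corresponds to the set
\[
 \Sigma=\{M:\ 0\le M\le I,\ \ \rank M\ge n-1,\ \ T_1(M)\ge0,\ \ P(M)=0\}.
\]
The next lemma is the analogue for $\sigma_2=1$ of \cite[Lemmas~3.1 and~3.2]{QYZZ}. In this case a direct computation suffices.

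\begin{lemma}\label{lem:sigma}
The set $\Sigma$ is compact and consists of the matrices of the following two types:
\begin{enumerate}
\item[(a)] $M=(A+\kappa I)^{-1}$, where $A\in\Gamma_2$, $\sigma_2(A)=1$ and $A\ge-KI$;
\item[(b)] $M=0\oplus(B+\kappa I)^{-1}$ in some orthonormal basis, where $B$ has size $n-1$, $\tr B=0$ and $B\ge-KI$.
\end{enumerate}
The matrix $DP(M)$ is positive definite for $M\in\Sigma$. There is $\theta>0$ such that
\begin{equation}\label{eq:difference}
 \lambda_{\max}(M-M')\ge\theta|M-M'|\qquad(M,M'\in\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\diag(m_1,\dots,m_n)$ with $m_2,\dots,m_n>0$. Put $\pi=m_2\cdots m_n$ and $\lambda'=(m_i^{-1}-\kappa)_{i\ge2}$. Then
\begin{equation}\label{eq:P}
\begin{aligned}
 T_1(M)&=\pi\bigl[1-\kappa m_1+m_1\sigma_1(\lambda')\bigr],\\
 P(M)&=\pi\bigl[m_1(1-\sigma_2(\lambda'))-(1-\kappa m_1)\sigma_1(\lambda')\bigr].
\end{aligned}
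\end{equation}
The cases $m_1>0$ and $m_1=0$ give (a) and (b). In case (a), the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $A$ satisfy $\lambda_1\ge c$ and
\[
 (\lambda_1+K)(\lambda_2+K)\le\sigma_2(A+KI)\le C(\lambda_1+K).
\]
In case (b), $B$ is bounded. Hence the second smallest eigenvalue has a positive lower bound on $\Sigma$, and $\Sigma$ is compact.

In case (a), $DP(M)=\det M\,M^{-1}F(A)M^{-1}>0$. In case (b), \eqref{eq:P} shows that $DP(M)$ is diagonal, with entries $\pi(1+|\lambda'|^2/2)$ and $\pi m_i^{-2}$ for $i\ge2$. These are positive.

We claim that $M\le M'$ implies $M=M'$ in $\Sigma$. If both matrices have type (a), then $A\ge A'$ and $0=\sigma_2(A)-\sigma_2(A')\ge F(A'):(A-A')$, so $A=A'$. If $M'$ has type (b), then $M$ has the same kernel, $B\ge B'$, and the traces agree. The remaining case, with $M\xi=0$ for a unit vector $\xi$ and $M'>0$, cannot occur. Indeed, conjugating the quadratic forms gives $A'|_{\xi^\perp}\le B$, whereas $\tr(A'|_{\xi^\perp})=F(A')[\xi,\xi]>0=\tr B$.

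If \eqref{eq:difference} fails, there are $M_j\to M$ and $M_j'\to M'$ in $\Sigma$ with $(M_j-M_j')/|M_j-M_j'|\to N\le0$. The claim gives $M=M'$. Since $P(M_j)=P(M_j')$, we get $DP(M):N=0$. This contradicts $DP(M)>0$ and $|N|=1$.
\end{proof}

The following lemma is our substitute for a pointwise equation. Its constant does not involve the gradient of $u$.

\begin{lemma}\label{lem:error}
For every $\psi\in C_c^\infty(\R^n)$ there is $C_\psi$ such that
\[
 \left|\int\psi\Bigl(\frac{y-y_0}{R}\Bigr)P(D^2w)\,dy\right|\le C_\psi R^{n-1}
 \qquad(y_0\in\R^n,\ R\ge1).
\]
\end{lemma}

\begin{proof}
Write $\Psi(y)=\psi((y-y_0)/R)$ and $E_Q=(Dw)^{-1}(Q)$. By \eqref{eq:push},
\[
 \int_{E_Q}P(D^2w)=|Q|-\mu(Q),\qquad
 \int_{E_Q}|P(D^2w)|\le|Q|+\mu(Q)\le C.
\]
Hence
\[
 \left|\int_{E_Q}\Psi\,P(D^2w)\right|
 \le C\osc_{E_Q}\Psi+\bigl|\mu(Q)-|Q|\bigr|\sup_{E_Q}|\Psi|.
\]
The image of the support of $\Psi$ under $Dw$ has diameter at most $C_\psi R$. By \eqref{eq:equi}, the last terms add up to at most $C_\psi R^{n-1}$.

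The set $E_Q$ is connected, because $Dw$ is a proper continuous surjection with connected fibers. So $\Psi(E_Q)$ is an interval. Tile $\R^n$ by unit cubes $J$. This interval is covered by the intervals $\Psi(J)$ with $J\cap E_Q\neq\emptyset$, and therefore
\[
 \osc_{E_Q}\Psi\le\sum_{J\cap E_Q\ne\emptyset}\osc_J\Psi.
\]
Since $Dw$ is $1$-Lipschitz, each $J$ meets at most $C$ of the sets $E_Q$. We conclude that $\sum_Q\osc_{E_Q}\Psi\le C\sum_J\osc_J\Psi\le C_\psi R^{n-1}$.
\end{proof}

\section{Rescaled limits}\label{sec:limits}

In this section we classify the limits of $w$ at large scales. The polynomial $P$ also vanishes on all matrices of rank at most $n-3$, so Lemma~\ref{lem:error} alone does not place the limiting Hessians in $\Sigma$. We first prove the missing lower bound.

For $y\in\R^n$ and $t>0$, consider the section
\[
 S_t(y)=\{x:\ v(x)+w(y)-x\cdot y<t\}.
\]
It is bounded, open and convex. The function defining it is nonnegative and vanishes at $Dw(y)$. Let $b_1(t)\le\dots\le b_n(t)$ be the semi-axes of the John ellipsoid $E$ of $S_t(y)$, so that $E\subset S_t(y)\subset nE$, with dilation about the center of $E$.

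\begin{lemma}\label{lem:section}
There are $c,t_0>0$, independent of $y$, such that $b_2(t)\ge c\sqrt t$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Use the center and axes of $E$ as coordinates. Define a quadratic polynomial $q$ by
\[
 q-u=\frac t2+\frac{t}{8n^2}\Bigl(\frac{x_1^2}{b_1^2}+\frac{x_2^2}{b_2^2}\Bigr)
 -\bigl(v(x)+w(y)-x\cdot y\bigr).
\]
Then $q<u$ on $\partial S_t$, $q-u\le t$ in $S_t$, and $q-u\ge t/4$ in $S_{t/4}$. By convexity, $|S_{t/4}|\ge4^{-n}|S_t|$. Moreover,
\[
 D^2q=\diag(N_1,N_2,0,\dots,0)-\kappa I,\qquad N_i=\frac{t}{4n^2b_i^2}.
\]
If $N_2<4n\kappa$, then $t\le Cb_2^2$. Otherwise $D^2q\in\Gamma_2$ and $\sigma_2(D^2q)\ge N_1N_2/2$. In that case Lemma~\ref{lem:mass} and a count of the cells meeting $S_t$ give
\[
 \frac{t^2}{b_1^2b_2^2}\prod_{i=1}^nb_i\le C\mu(S_t)\le C\prod_{i=1}^n(1+b_i).
\]
In either case,
\begin{equation}\label{eq:b2}
 t\le Cb_2(1+b_2)\qquad\text{whenever }n=2\text{ or }b_3\ge1.
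\end{equation}

Suppose that $n\ge3$ and $b_3(t)<1$. The sections exhaust $\R^n$, so there is a first $j\ge1$ with $b_3(2^jt)\ge1$. The set $S_{2s}$ lies in the double of $S_s$ about $Dw(y)$, whence $b_3(2s)\le2n\,b_3(s)$. Thus $b_2(2^jt)\le b_3(2^jt)\le2n$, and \eqref{eq:b2} yields $2^jt\le C$. Consequently \eqref{eq:b2} applies to all large $t$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $y_j\in\R^n$ be arbitrary and let $R_j\to\infty$. A subsequence of
\begin{equation}\label{eq:rescale}
 w_j(y)=\frac{w(y_j+R_jy)-w(y_j)-R_jDw(y_j)\cdot y}{R_j^2}
\end{equation}
converges locally in $C^1$ to $\frac12y^TMy$ for some $M\in\Sigma$.
\end{lemma}

\begin{proof}
Since $0\le D^2w_j\le I$, a subsequence converges locally in $C^1$ to a function $W$ with $W(0)=0$, $DW(0)=0$ and $0\le D^2W\le I$. By Lemma~\ref{lem:error} and weak continuity, $P(D^2W)=0$ and $T_1(D^2W)\ge0$ almost everywhere.

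Suppose that $W$ is twice differentiable at $\bar y$ and that the kernel of $D^2W(\bar y)$ contains a $2$-plane $\Pi$. Fix $\delta>0$. There is $r>0$ such that, for large $j$, with $y=y_j+R_j\bar y$ and $R=rR_j$,
\[
 w(y+z)-w(y)-Dw(y)\cdot z\le\delta R^2\qquad(z\in\Pi,\ |z|\le R).
\]
Let $t=\delta R^2$ and $x\in S_t(y)$. The inequality $x\cdot(y+z)\le v(x)+w(y+z)$ gives $z\cdot(x-Dw(y))\le2\delta R^2$ for all these $z$. So the projection of $S_t(y)$ onto $\Pi$ lies in a disc of radius $2\delta R$, and $b_2(t)\le2\sqrt{\delta t}$. For small $\delta$ and large $j$, this contradicts Lemma~\ref{lem:section}. Hence $D^2W\in\Sigma$ almost everywhere.

It remains to prove that $W$ is quadratic. We use the dichotomy of \cite[Lemma~5.2]{QYZZ}.

Assume first that $W^*$ is not finite everywhere. Its domain is convex and contains $DW(\R^n)$, so $e\cdot DW$ is bounded above for some $e\ne0$. The function $g=W(\cdot+e)-W$ is then bounded above. By \eqref{eq:difference} and Lemma~\ref{lem:KS}, it is constant. A convex function on a line with constant increments is affine. As $DW(0)=0$, it follows that $W(y)=V(y')$, where $y'$ is the component of $y$ orthogonal to $e$. Lemma~\ref{lem:sigma}(b) gives
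\[
 \tr(D^2V)^{-1}=(n-1)\kappa\qquad\text{almost everywhere}.
\]
Thus $DV$ is bi-Lipschitz, $V^*\in C^{1,1}(\R^{n-1})$, and $\Delta V^*=(n-1)\kappa$. The second derivatives of $V^*$ are bounded and harmonic, hence constant. So $W$ is quadratic.

Assume now that $W^*$ is finite. Then $W$ is superlinear, so for bounded $x$ and large $j$ the supremum defining $w_j^*(x)$ is attained in a fixed ball. Therefore $w_j^*\to W^*$ locally uniformly. Up to affine functions,
\[
 w_j^*(x)-\frac\kappa2|x|^2=R_j^{-2}u\bigl(Dw(y_j)+R_jx\bigr).
\]
By \eqref{eq:equi}, the Hessian measures of these functions converge weakly to $dx$. Lemma~\ref{lem:constant} applies to $W^*-\kappa|x|^2/2$, and again $W$ is quadratic.
\end{proof}

\section{The large-scale estimate}\label{sec:rate}

We now make Lemma~\ref{lem:limit} quantitative. With $q$ ranging over the polynomials of degree at most two, set
\[
 \omega(y,R)=\min_q\sup_{B_R(y)}|w-q|,\qquad
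 \omega(R)=\sup_{y\in\R^n}\omega(y,R).
\]
Clearly $\omega(R)\le R^2/2$, and Lemma~\ref{lem:limit} shows that $\omega(R)=o(R^2)$ as $R\to\infty$.

The nonlinear terms will be controlled by the familiar double divergence form of Hessian minors; see, for example, \cite{Iwaniec}.

\begin{lemma}\label{lem:remainder}
Let $M$ be a symmetric matrix and let $\varphi\in C^{1,1}_{\mathrm{loc}}(\R^n)$, with $|M|\le L$ and $|D^2\varphi|\le L$. Then, for $\psi\in C_c^\infty(\R^n)$,
\[
 \left|\int\psi\bigl(P(M+D^2\varphi)-P(M)-DP(M):D^2\varphi\bigr)\right|
 \le C_L\int|D^2\psi|\,|D\varphi|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is smooth. Regard $P$ as a combination of principal minors of a general matrix, and let $S^{ij,kl}$ be its second derivative with respect to the entries $ij$ and $kl$, evaluated at $M+\tau D^2\varphi$. This tensor is antisymmetric in $(i,k)$ and in $(j,l)$, and it is divergence free in each index. Integrating by parts in $j$ and then in $k$, we get
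\[
 \int\psi S^{ij,kl}\varphi_{ij}\varphi_{kl}
 =-\int\psi_jS^{ij,kl}\varphi_i\varphi_{kl}
 =\int\psi_{jk}S^{ij,kl}\varphi_i\varphi_l .
\]
Taylor's formula in $\tau\in[0,1]$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:rate}
There is $C$ such that $\omega(R)\le CR$ for all $R>0$.
\end{lemma}

\begin{proof}
For $L\ge1$, the quantity
\[
 \Theta_L=\sup_{R>0}\frac{\min\{R,L\}}{R^2}\,\omega(R)
\]
is finite. It suffices to bound it independently of $L$. Suppose that $\Theta_{L_j}\to\infty$. Choose $y_j$ and $R_j$ such that
\[
 \delta_j:=\frac{\omega(y_j,R_j)}{R_j^2}
 \qquad\text{satisfies}\qquad
 \delta_j\min\{R_j,L_j\}\ge\tfrac12\Theta_{L_j}.
\]
Then $\delta_jR_j\to\infty$. Hence $R_j\to\infty$, and so $\delta_j\to0$. Define $w_j$ by \eqref{eq:rescale}. By the definition of $\Theta_{L_j}$,
\begin{equation}\label{eq:allballs}
 \min_q\sup_{B_s(y)}|w_j-q|\le2\delta_j\max\{s,s^2\}
 \qquad(y\in\R^n,\ s>0).
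\end{equation}
Let $q_j$ be a best approximation to $w_j$ on $B_1$, and put $\varphi_j=w_j-q_j$. Thus $\sup_{B_1}|\varphi_j|=\delta_j$. By Lemma~\ref{lem:limit}, we may assume that $M_j=D^2q_j\to M\in\Sigma$. In particular, the Hessians $D^2\varphi_j$ are uniformly bounded.

We draw three estimates from \eqref{eq:allballs}. The approximating polynomials on $B_{2^i}$ and $B_{2^{i+1}}$ differ by at most $C\delta_j4^i$ on $B_{2^i}$. They therefore differ by at most $C\delta_j\rho^2$ on $B_\rho$ when $\rho\ge2^i$. Summing over $i$ gives
\begin{equation}\label{eq:growth}
 \sup_{B_\rho}|\varphi_j|\le C\delta_j\rho^2(1+\log\rho)\qquad(\rho\ge1).
\end{equation}
Next fix $y\in B_\rho$. For dyadic $s\le1$, let $q^s$ be a best approximation to $\varphi_j$ on $B_s(y)$. By \eqref{eq:growth}, $|Dq^1|\le C_\rho\delta_j$ on $B_1(y)$. By \eqref{eq:allballs}, $|Dq^s-Dq^{2s}|\le C\delta_j$ on $B_s(y)$ for $s\le1/2$. It follows that
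\begin{equation}\label{eq:loglip}
 \osc_{B_s(y)}\varphi_j\le C_\rho\delta_j\,s\,(1+|\log s|)\qquad(0<s\le1).
\end{equation}
Finally, the Hessian bound gives $|D\varphi_j(y)|\le s^{-1}\osc_{B_s(y)}\varphi_j+Cs$. Taking $s=\delta_j$, we obtain
\begin{equation}\label{eq:gradient}
 \sup_{B_\rho}|D\varphi_j|^2\le C_\rho\delta_j^2(1+|\log\delta_j|)^2=o(\delta_j).
\end{equation}

By \eqref{eq:growth} and \eqref{eq:loglip}, a subsequence of $\varphi_j/\delta_j$ converges locally uniformly to a function $\varphi$ with $|\varphi(y)|=o(|y|^3)$ at infinity. Let $\psi\in C_c^\infty(\R^n)$ have integral zero. Lemmas~\ref{lem:error} and~\ref{lem:remainder}, together with \eqref{eq:gradient}, give
\[
 \int\varphi_j\,DP(M_j):D^2\psi=O(R_j^{-1})+o(\delta_j)=o(\delta_j).
\]
Hence the distribution $DP(M):D^2\varphi$ is constant. Since $DP(M)>0$, the Liouville theorem for harmonic functions shows that $\varphi$ is a polynomial of degree at most two. But on $B_1$ each $\varphi_j/\delta_j$ is at distance one from these polynomials. This is a contradiction.
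\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $M_{y,R}$ be the Hessian of a best approximation to $w$ on $B_R(y)$. By Lemma~\ref{lem:rate}, $|M_{y,R}-M_{y',R'}|\le C/R$ whenever $B_R(y)\subset B_{R'}(y')$ and $R'\le2R$. So $M_{y,R}$ converges as $R\to\infty$ to a matrix $M$ independent of $y$, and $|M_{y,R}-M|\le C/R$. Lemma~\ref{lem:limit} gives $M\in\Sigma$. Thus for every ball $B_R(y_0)$ there is a polynomial $q$ such that
\begin{equation}\label{eq:dualestimate}
 D^2q=M,\qquad|w-q|\le CR\quad\text{in }B_R(y_0).
\end{equation}

Suppose that $M\xi=0$ for a unit vector $\xi$. Then \eqref{eq:dualestimate} gives
\[
 w(R\xi)+w(-R\xi)-2w(0)\le CR\qquad(R>0).
\]
On the other hand, $w(\pm R\xi)\ge NR-v(\pm N\xi)$ for every $N>0$. Taking $N>C$ and letting $R\to\infty$, we reach a contradiction. By Lemma~\ref{lem:sigma}, $M=(A+\kappa I)^{-1}$ with $A\in\Gamma_2$ and $\sigma_2(A)=1$.

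It remains to return to the original variables. Given $x_0$, choose $y_0$ with $Dw(y_0)=x_0$, and take $q$ as in \eqref{eq:dualestimate} with $R$ large. Since $D^2(w-q)$ is bounded, $|Dq(y_0)-x_0|\le C\sqrt R$. Let $|x-x_0|\le c_0R$, where $c_0$ is small depending on $A$. The function $x\cdot y-q(y)$ then attains its maximum $q^*(x)$ in $B_{R/2}(y_0)$, and it is at most $q^*(x)-cR^2$ on $\partial B_R(y_0)$. By \eqref{eq:dualestimate}, the concave function $x\cdot y-w(y)$ also attains its maximum in $B_R(y_0)$, and
\[
 |v(x)-q^*(x)|\le CR\qquad\text{for }|x-x_0|\le c_0R.
\]
As $D^2q^*=A+\kappa I$, this is \eqref{eq:large} for large radii. The remaining radii follow by increasing $C$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Assume now that $\mu$ is periodic, and let $A$ be the matrix from Theorem~\ref{thm:large}. Write $\Delta_A=F(A):D^2$ and $\psi_R(x)=R^{-n}\psi(x/R)$. Fix a nonnegative $\rho\in C_c^\infty(\R^n)$ with integral one that is radial in linear coordinates in which $\Delta_A$ is the Laplacian. We first use periodicity to identify the linear part of $u$.

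\begin{lemma}\label{lem:lipschitz}
There is $b\in\R^n$ such that $\phi=u-\frac12x^TAx-b\cdot x$ is Lipschitz on $\R^n$ and
\[
 \sup_{\R^n}|D(\phi*\rho_{2^j})|\longrightarrow0\qquad(j\to\infty).
\]
\end{lemma}

\begin{proof}
Put $\phi_0=u-\frac12x^TAx$, and let $b_{x,R}$ be the slope of an affine function realizing \eqref{eq:large} on $B_R(x)$. The slopes for nested balls of comparable radii differ by at most $C$. Semiconvexity gives $|D\phi_0-b_{x,2}|\le C$ almost everywhere in $B_1(x)$. Passing through dyadic radii, we find
\begin{equation}\label{eq:loggradient}
 |D\phi_0-b_{x,2R}|\le C\log R\qquad\text{almost everywhere in }B_R(x),\quad R\ge2.
\end{equation}
By \eqref{eq:bilinear} and \eqref{eq:weak}, for every test function $\psi$ and every constant vector $p$,
\[
 \int\phi_0\,\Delta_A\psi
 =\int\psi\,(d\mu-dx)+\frac12\int F(D^2\psi)[D\phi_0-p,D\phi_0-p].
\]
The periodic measure $d\mu-dx$ has bounded Fourier coefficients and mean zero. Its convolution with $\psi_R$ is therefore $O(R^{-2})$, uniformly on $\R^n$. Together with \eqref{eq:loggradient}, this gives
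\begin{equation}\label{eq:laplace}
 \sup_{\R^n}|\Delta_A(\phi_0*\psi_R)|\le C_\psi R^{-2}\log^2R\qquad(R\ge2).
\end{equation}

The radial function $\rho-\rho_2$ has integral zero. By Newton's theorem, it equals $\Delta_A\eta$ for some $\eta\in C_c^\infty(\R^n)$. Hence $\partial_i(\rho_R-\rho_{2R})=R\,\Delta_A\bigl((\partial_i\eta)_R\bigr)$, and \eqref{eq:laplace} yields
\[
 \sup_{\R^n}|D(\phi_0*\rho_R)-D(\phi_0*\rho_{2R})|\le CR^{-1}\log^2R.
\]
Thus $D(\phi_0*\rho_{2^j})$ converges uniformly. The limit is a constant vector $b$, because \eqref{eq:large} implies $|D^2(\phi_0*\rho_R)|\le C/R$. In particular $D(\phi_0*\rho_2)$ is bounded, and then so is $D\phi_0$ by \eqref{eq:loggradient}.
\end{proof}

The last ingredient is a comparison principle on the whole space. It requires no lower bound for the Hessian measure.

\begin{lemma}\label{lem:comparison}
Let $A\in\Gamma_2$, and let $\phi,\phi'$ be Lipschitz on $\R^n$. Suppose that
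\[
 u=\tfrac12x^TAx+\phi,\qquad u'=\tfrac12x^TAx+\phi'
\]
are $2$-convex, that $\mu_2[u]=\mu_2[u']$, and that $h=\phi'-\phi$ is bounded. Suppose also that for every $t>0$ there is $r>0$ such that every ball of radius $r$ contains a point where $h\le t$. Then $h\le0$.
\end{lemma}

\begin{proof}
A subscript $\eps$ denotes mollification. Set
\[
 a=F(D^2u_\eps+D^2u'_\eps)\ge0.
\]
By the divergence theorem and the Lipschitz bounds, the integral of $\tr a$ over any unit cube is at most $C$. By \eqref{eq:bilinear},
\[
 a:D^2h_\eps=2\sigma_2(D^2u'_\eps)-2\sigma_2(D^2u_\eps)\longrightarrow0
\]
weakly as measures, with locally bounded total variation.

Fix $0<t<t'$. Let $\Phi(s)=(s-t)_+^3$ and $g=\Phi(h_\eps)$. The functions $g$ are of class $C^2$, and are bounded and Lipschitz uniformly in $\eps$. Tile $\R^n$ by unit cubes, and let $N(t,R)$ be the number of cubes that meet $\{h>t\}\cap B_R$. In this proof, constants may depend on $t$ and $t'$, but not on $R$ or $\eps$.

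\smallskip
\noindent\textit{An upper bound for the energy.}
Since $\Phi$ is convex and nonnegative,
\[
 a:D^2(g^2)\ge2a[Dg,Dg]+2g\,\Phi'(h_\eps)\,a:D^2h_\eps.
\]
Multiply by a nonnegative cutoff $\psi$ supported in $B_{2R}$, with $\psi=1$ on $B_R$ and $|D^2\psi|\le CR^{-2}$. The integral of the last term tends to zero with $\eps$, because $\psi g\Phi'(h_\eps)$ converges uniformly. The integral of the left side equals $\int g^2\,a:D^2\psi$. Since $g\to0$ uniformly on $\{h\le t\}$, we get
\begin{equation}\label{eq:energy}
 \limsup_{\eps\to0}\int_{B_R}a[Dg,Dg]\le CR^{-2}N(t,2R).
\end{equation}

\smallskip
\noindent\textit{A lower bound for the energy.}
Let $r$ be the radius associated with $t$ in the hypothesis. We claim that there is $r'>r$ such that, for all $x_0$ and $\eps$,
\begin{equation}\label{eq:coercive}
 \int_{B_r(x_0)}|Dg|^2\le C(\mathcal E+\mathcal E^{1/2}),
 \qquad\text{where}\quad\mathcal E=\int_{B_{r'}(x_0)}a[Dg,Dg].
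\end{equation}
Choose $\tau>0$ with $A'=A-2\tau I\in\Gamma_2$, and set
\[
 \chi(x)=\bigl(m+\phi_\eps(x_0)-\phi_\eps(x)-\tau|x-x_0|^2\bigr)_+,
 \qquad m=1+r\|D\phi\|_\infty+\tau r^2.
\]
Then $\chi\ge1$ on $B_r(x_0)$, the support of $\chi$ lies in a ball $B_{r'}(x_0)$ of fixed radius, and $\chi+|D\chi|\le C$. We have $\chi^3\in C_c^2$ and
\[
 \tfrac13D^2(\chi^3)=\chi^2(A'-D^2u_\eps)+2\chi\,D\chi\otimes D\chi.
\]
Apply $F$, discard the nonnegative last term, and use \eqref{eq:symmetry}. This gives
\begin{equation}\label{eq:blocki}
 \int\chi^2F(A')[Dg,Dg]
 \le\int\chi^2F(D^2u_\eps)[Dg,Dg]+\int\chi^2F(D^2g)[D\chi,Dg].
\end{equation}
The first integral on the right is at most $C\mathcal E$. For the second, the identity $F(\xi\otimes\xi)\xi=0$ shows that
\[
 F(D^2g)Dg=\Phi'(h_\eps)\bigl(F(D^2u'_\eps)-F(D^2u_\eps)\bigr)Dg.
\]
Both matrices in the difference lie between $0$ and $a$. By the Cauchy--Schwarz inequality, the second integral is at most
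\[
 C\,\mathcal E^{1/2}\left(\int_{B_{r'}(x_0)}\tr a\right)^{1/2}\le C\,\mathcal E^{1/2}.
\]
Since $F(A')>0$, \eqref{eq:blocki} proves \eqref{eq:coercive}.

Now let $h(x_0)>t'$. The ball $B_r(x_0)$ contains a point where $h\le t$, so $g$ oscillates by at least $(t'-t)^3/2$ on this ball when $\eps$ is small. The Lipschitz bound for $g$ and the Poincar\'e inequality give a positive lower bound for the left side of \eqref{eq:coercive}. Hence $\mathcal E\ge c$.

\smallskip
\noindent\textit{Iteration.}
Choose one such point $x_0\in B_R$ in each cube counted by $N(t',R)$. The balls $B_{r'}(x_0)$ have bounded overlap, and they lie in $B_{2R}$ if $R\ge r'$. Adding the lower bounds and using \eqref{eq:energy}, we obtain
\[
 N(t',R)\le CR^{-2}N(t,4R)\qquad\text{for all large }R.
\]
If $\sup h>0$, apply this along levels $0<t_0<t_1<\dots<t_n<\sup h$. Then
\[
 N(t_n,R)\le CR^{-2n}N(t_0,4^nR)\le CR^{-n}\longrightarrow0.
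\]
The left side is a nonnegative integer, nondecreasing in $R$, so $\{h>t_n\}$ is empty. This contradicts $t_n<\sup h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A$ from Theorem~\ref{thm:large}, and take $b$ and $\phi$ from Lemma~\ref{lem:lipschitz}. Fix $z\in\Lat$ and put $\phi'=\phi(\cdot+z)$. Up to affine functions, $\frac12x^TAx+\phi$ and $\frac12x^TAx+\phi'$ are $u$ and $u(\cdot+z)$. Both are $2$-convex with Hessian measure $\mu$.

By Lemma~\ref{lem:lipschitz}, $h=\phi'-\phi$ is bounded and $h*\rho_{2^j}\to0$ uniformly. Thus, for every $t>0$, each sufficiently large ball contains a point where $h\le t$ and a point where $h\ge-t$. Lemma~\ref{lem:comparison}, applied in both orders, gives $h\equiv0$. Hence $\phi$ is periodic.

Finally, let $\phi$ and $\phi'$ be the periodic parts of two solutions with the same matrix $A$. Add a constant so that $\min(\phi'-\phi)=0$. By periodicity the hypotheses of Lemma~\ref{lem:comparison} hold, and so $\phi'=\phi$.
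\end{proof}

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{309} (1989), 245--250.

\bibitem{Blocki} Z. B\l ocki, \emph{Uniqueness and stability for the complex Monge--Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. \textbf{52} (2003), 1697--1701.

\bibitem{CG} L. Caffarelli and C. Guti\'errez, \emph{Properties of the solutions of the linearized Monge--Amp\`ere equation}, Amer. J. Math. \textbf{119} (1997), 423--465.

\bibitem{CL} L. Caffarelli and Y. Y. Li, \emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004), 97--120.

\bibitem{CNS} L. Caffarelli, L. Nirenberg, and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. \textbf{155} (1985), 261--301.

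\bibitem{Calabi} E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. \textbf{5} (1958), 105--126.

\bibitem{CY} S.-Y. A. Chang and Y. Yuan, \emph{A Liouville problem for the sigma-2 equation}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 659--664.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. \textbf{54} (2001), 1029--1064.

\bibitem{DG} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino (3) \textbf{3} (1957), 25--43.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HJ} J. Hu and H. Jiao, \emph{A Liouville theorem for the real $k$-Hessian equation with a one-sided growth condition}, arXiv:2610.35565.

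\bibitem{Iwaniec} T. Iwaniec, \emph{On the concept of the weak Jacobian and Hessian}, Papers on analysis, Rep. Univ. Jyv\"askyl\"a \textbf{83} (2001), 181--205.

\bibitem{JLTT} T. Jin, Y. Y. Li, H. V. Tran, and X. Tu, \emph{A Liouville theorem for convex functions with periodic Monge--Amp\`ere measure}, preprint, 2025.

\bibitem{Jorgens} K. J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. \textbf{127} (1954), 130--134.

\bibitem{LiLu} Y. Y. Li and S. Lu, \emph{Monge--Amp\`ere equation with bounded periodic data}, Anal. Theory Appl. \textbf{38} (2022), 128--147.

\bibitem{LW} Z. Li and K. Wu, \emph{Interior Hessian estimates for the quadratic Hessian equation}, arXiv:2608.23233.

\bibitem{MS} J. Moser and M. Struwe, \emph{On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus}, Bol. Soc. Brasil. Mat. \textbf{23} (1992), 1--20.

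\bibitem{Pogorelov} A. V. Pogorelov, \emph{On the improper convex affine hyperspheres}, Geom. Dedicata \textbf{1} (1972), 33--46.

\bibitem{QYZZ} G. Qiu, J. Yan, X. Zhou, and R. Zhu, \emph{Rigidity for semiconvex entire solutions of Hessian quotient equations}, arXiv:2611.31992.

\bibitem{SY} R. Shankar and Y. Yuan, \emph{Rigidity for general semiconvex entire solutions to the sigma-2 equation}, Duke Math. J. \textbf{171} (2022), 3201--3214.

\bibitem{Simon} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem{TW1} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures I}, Topol. Methods Nonlinear Anal. \textbf{10} (1997), 225--239.

\bibitem{TW2} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. \textbf{150} (1999), 579--604.

\bibitem{Warren} M. Warren, \emph{Nonpolynomial entire solutions to $\sigma_k$ equations}, Comm. Partial Differential Equations \textbf{41} (2016), 848--853.

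\bibitem{ZZ} X. Zhou and R. Zhu, \emph{Rigidity for convex entire solutions to the $k$-Hessian equation}, arXiv:2609.20445.

\end{thebibliography}
\endgroup

\end{document}
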